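# Gordon's conjectures from one averaging inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1991 Gordon conjectured that the dual group, the dual Haar measure and the Fourier transform are compatible with passing from a hyperfinite abelian group to a locally compact subquotient. Zlatoš proved these three conjectures. We give a much shorter proof in the same generality, including his extensions to $L^p$ and to measures and his triplet duality theorem. It rests on one elementary inequality for finite abelian groups. It uses no large-spectrum estimates, no metrization theorem and no Pontryagin–van Kampen duality.

## 1. The theorem

We work in a $\kappa$-saturated nonstandard universe, with $\kappa$ uncountable. A family is *small* if it has fewer than $\kappa$ members. The numbers $\varepsilon,\delta,k,n,p,q$ are standard, $1/p+1/q=1$, and ${}^\circ z$ is the standard part of $z$. We write $nK$ for the $n$-fold sumset of $K$.

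**Triplets.** A *triplet* $(G,G_0,G_f)$ is a hyperfinite abelian group $G$ with subgroups $G_0\subseteq G_f$, where $G_0$ is the intersection, and $G_f$ the union, of a small family of internal sets. A *window* is an internal set $K$ with $G_0\subseteq K\subseteq G_f$. Let
$$\pi:G_f\to\mathbf G=G_f/G_0$$
be the quotient map. The images of the windows form a base at $0$ for a group topology on $\mathbf G$.

The triplet is *condensing* if $|K|/|L|$ is finite for all windows $K,L$. A *normalizing multiplier* is a hyperreal $d>0$ such that $d|K|$ is finite and not infinitesimal for every window $K$. Fix a condensing triplet and such a $d$, and put $m(S)=d|S|$. Then $\mathbf G$ is locally compact, and $\pi$ carries the Loeb measure $\lambda$ of $m$ to a Haar measure $\mathbf m$ on $\mathbf G$ (see §4).

**The dual.** Let $H$ be the group of internal characters of $G$. For $S\subseteq G$ put
$$S^\perp=\{\gamma\in H:\gamma(x)\approx1\text{ for all }x\in S\},$$
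and define $\Gamma^\perp\subseteq G$ for $\Gamma\subseteq H$ in the same way. Let $H_0=G_f^\perp$ and $H_f=G_0^\perp$. Each $\gamma\in H_f$ defines a character of $\mathbf G$ by $\gamma^\flat(\pi x)={}^\circ\gamma(x)$.

Put $\hat d=1/(d|G|)$ and $\hat m(\Gamma)=\hat d|\Gamma|$. Integrals and norms of internal functions refer to $m$ on $G$ and to $\hat m$ on $H$, and $\|\cdot\|_\infty$ is always the supremum norm. The discrete Fourier transform is $\hat f(\gamma)=\int_G f\bar\gamma$.

**Liftings.** An internal $f:G\to{}^*\mathbb C$ is *$p$-tight* if $\|f\|_p$ is finite and for each $\varepsilon>0$ there is a window $K$ with $\|f1_{G\setminus K}\|_p\le\varepsilon$. By saturation, the second condition says exactly that $\|f1_Z\|_p\approx0$ for all internal $Z\subseteq G\setminus G_f$.

- For $p<\infty$, a *$p$-lifting* of a Borel function $\mathbf f$ on $\mathbf G$ is a $p$-tight $f$ such that ${}^\circ f=\mathbf f\circ\pi$ almost everywhere on $G_f$, and $\|f1_Z\|_p\approx0$ whenever $m(Z)\approx0$.
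- An *$\infty$-lifting* of $\mathbf f$ is an $\infty$-tight $f$ with ${}^\circ f=\mathbf f\circ\pi$ everywhere on $G_f$.
- A *test function* for $\mathbf u\in C_c(\mathbf G)$ is an internal $u$ that vanishes outside a window and satisfies ${}^\circ u=\mathbf u\circ\pi$ on $G_f$. It is a $p$-lifting of $\mathbf u$ for every $p$.
- A *weak lifting* of a complex regular Borel measure $\mu$ is a $1$-tight $f$ with $\int_G uf\approx\int\mathbf u\,d\mu$ for all test functions $u$.

Thus $p$-liftings are the usual $S^p$-integrable liftings. In [Z, §1.4] the condition on sets with $m(Z)\approx0$ is treated as automatic. It has to be part of the definition: when $d\approx0$, the function $d^{-1}1_{\{0\}}$ vanishes almost everywhere but has transform $1$.

**Theorem.** *Let $(G,G_0,G_f)$ be a condensing triplet with normalizing multiplier $d$.*

1. *(Conjecture 1.) $(H,H_0,H_f)$ is a triplet, and $\gamma\mapsto\gamma^\flat$ induces an isomorphism of topological groups $H_f/H_0\to\widehat{\mathbf G}$.*
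2. *(Conjecture 2.) This triplet is condensing, and $\hat d$ is a normalizing multiplier for it.*
3. *(Generalized Conjecture 3.) The Haar measure on $\widehat{\mathbf G}$ obtained from $\hat d$ is the Plancherel measure of $\mathbf m$. If $1\le p\le2$ and $f$ is a $p$-lifting of $\mathbf f\in L^p(\mathbf G)$, then $\hat f$ is a $q$-lifting of $\hat{\mathbf f}$.*
4. *(Measures.) If $f$ is a weak lifting of $\mu$, then $\hat f(\gamma)\approx\hat\mu(\gamma^\flat)$ for all $\gamma\in H_f$. Moreover $\|\hat f\|_\infty$ is finite, and $\hat f(\gamma)\approx\hat f(\gamma')$ whenever $\gamma/\gamma'\in H_0$.*
5. *(Triplet duality.) $H_0^\perp=G_f$ and $H_f^\perp=G_0$.*

## 2. Previous work and what is new

Gordon [G1, G2] proved that the map in (1) is a closed embedding. He proved (1) and (2) for triplets defined by countable families in which some window is a subgroup. When $G_f=G$, surjectivity in (1) also follows from Kazhdan's stability theorem [K]; compare [CHP, Theorem 1.1].

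The full theorem is due to Zlatoš [Z, Theorems 2.1.4, 2.1.5, 2.3.4 and 3.3.1–3.3.3], and I know of no other proof of the general case. His argument has four stages.

- It constructs internal valuations by a Birkhoff–Kakutani argument and builds bump functions from them.
- It proves fourth-moment estimates for their large spectra, following Green and Ruzsa [GR]. These give (2) and $H_f^\perp=G_0$.
- It deduces (1) from the Pontryagin–van Kampen theorem and Gordon's closed embedding.
- It obtains (3) from a characterization of liftings and a smoothness-and-decay principle, both proved with approximate identities.

**What is new here is the proof.** We construct the internal character in (1) directly. Cut off a character of $\mathbf G$ on an almost invariant set. Lemma 1 shows that most of the discrete Fourier mass of this function lies on internal characters close to the given one. This proves (1), and the case of the trivial character proves (2). The same lemma at small scales gives the decay needed for (3).

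All the tools in the list above are thereby avoided. The only Fourier analysis we assume is Parseval's identity for finite groups and, for $1<p<2$ only, the finite Hausdorff–Young inequality. The proof also gives explicit bounds in the finite form of Conjecture 1 (§6).

The ingredients have classical sources. The averaging in Lemma 1 is a discrete form of the argument that weak convergence of characters implies locally uniform convergence; compare [R, §1.2.6]. Cutting off on a Følner set is a standard device from amenability. The use of slowly growing sumsets to locate Fourier mass goes back to Schoen and to Green and Ruzsa; see [S, §8]. That continuity under translation forces Fourier decay is the idea of Pego [P] used in [Z], and our final density argument is the one in [Z].

## 3. The finite argument

In this section $G$ is a finite abelian group, $H$ is its dual, and $d>0$ is arbitrary. With the normalizations of §1,
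$$\|\hat f\|_q\le\|f\|_p\qquad(1\le p\le2),$$
with equality for $p=2$ (see [TV, Chapter 4]). The translate $T_af(x)=f(x+a)$ has transform $\gamma(a)\hat f(\gamma)$.

A map $g:A\to\mathbb T$ is a *$\delta$-character* on $A\subseteq G$ if $|g(x+y)-g(x)g(y)|\le\delta$ whenever $x,y,x+y\in A$. Given $K\subseteq A$, write
$$\Delta(\gamma)=\max_{x\in K}|\gamma(x)-g(x)|\qquad(\gamma\in H).$$

**Lemma 1.** *Let $K,L\subseteq G$ contain $0$, and let $g$ be a $\delta$-character on $A=K+L$, where $\delta\ge0$. For $f:G\to\mathbb C$ and $1\le p\le2$,*
$$\|\Delta\hat f\|_q\le\delta\|f\|_p+2\,\frac{|A|}{|L|}\,\max_{a\in A}\|T_af-g(a)f\|_p .$$

*Proof.* For $x\in K$ and $y\in L$,
$$|\gamma(x)-g(x)|=|\gamma(x+y)-g(x)\gamma(y)|\le|\gamma(x+y)-g(x+y)|+\delta+|g(y)-\gamma(y)|.$$
Average over $y\in L$. Since $x+L$ and $L$ both lie in $A$,
$$\Delta(\gamma)\le\delta+\frac2{|L|}\sum_{a\in A}|\gamma(a)-g(a)|.$$
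Multiply by $|\hat f(\gamma)|$ and take $q$-norms. The claim follows because $(\gamma(a)-g(a))\hat f(\gamma)$ is the transform of $T_af-g(a)f$. ∎

For $k\ge1$ and $\delta>0$, let $N=N(k,\delta)$ be the least positive integer with $(1+\delta^2)^N\ge(2N+2)^k$.

**Proposition 2.** *Suppose $0\in K$ and $2K\subseteq K+X$ with $|X|\le k$. There is a set $F=2jK$, with $1\le j\le N$, such that for every $\delta$-character $g$ on $F$ the function $f=g1_F$ satisfies*
$$\|\Delta\hat f\|_2\le5k\delta\,\|\hat f\|_2 .$$
*In particular, some $\gamma\in H$ satisfies $|\gamma-g|\le5k\delta$ on $K$.*

*Proof.* By induction $nK\subseteq K+(n-1)X$. An element of $(n-1)X$ is determined by at most $k$ multiplicities in $\{0,\dots,n-1\}$, so $|nK|\le n^k|K|$. Hence the sets $2K,4K,\dots,(2N+2)K$ cannot grow by a factor greater than $1+\delta^2$ at every step. Choose $F=2jK$, with $1\le j\le N$, such that
$$|F+2K|\le(1+\delta^2)|F|.$$

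Let $a\in2K$. Since $F\cup(F+a)\subseteq F+2K$, the symmetric difference of $F$ and $F-a$ has at most $2\delta^2|F|$ elements. The function $|T_af-g(a)f|$ equals $1$ there, is at most $\delta$ on $F\cap(F-a)$, and vanishes elsewhere. So
$$\|T_af-g(a)f\|_2\le\sqrt3\,\delta\|f\|_2 .$$
Apply Lemma 1 with $L=K$, using $|2K|\le k|K|$ and $1+2\sqrt3\,k\le5k$. The last assertion follows because $\hat f$ is not identically zero. ∎

By transfer, both results hold for internal sets and functions in a hyperfinite group.

## 4. Routine facts about triplets

This section contains standard background, most of which is needed just to state the conjectures. We include proofs so that nothing depends on [Z].

**(A) Windows.** *There is a small family $\mathcal Q$ of symmetric windows such that every internal superset of $G_0$ contains a member, and every internal subset of $G_f$ lies in a member. For each window $U$ and each $n$, some $V\in\mathcal Q$ has $nV\subseteq U$.*

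Write $G_0=\bigcap P_i$ and $G_f=\bigcup Q_j$ with $P_i,Q_j$ symmetric and internal. By saturation, those finite intersections of the $P_i$ and finite unions of the $Q_j$ that are windows form such a family. If no $V$ had $nV\subseteq U$, saturation would give $n$ elements of $G_0$ with sum outside $U$.

**(B) Covering.** *If $K,U$ are windows and $S$ is any subset of $K$, then $S\subseteq X+U$ for some finite $X\subseteq S$.*

Take $V\in\mathcal Q$ with $2V\subseteq U$. If $X\subseteq S$ is finite and the sets $x+V$, $x\in X$, are disjoint, then $|X|$ is at most the finite number $|K+V|/|V|$. A maximal such $X$ works. Conversely, this covering property, which is the definition of "condensing" in [Z], clearly makes all the ratios $|K|/|U|$ finite.

**(C) Topology.** *$\mathbf G$ is Hausdorff, $\pi(K)$ is compact for each window $K$, and the preimage of a compact set lies in a window.*

The first claim follows from (A), since $\pi^{-1}\pi(V)\subseteq2V$. For the second, take an open cover of $\pi(K)$. For each $V\in\mathcal Q$ cover $K$ by finitely many translates of $V$. Among all these translates, those whose image lies in a member of the open cover form a small family, which still covers $K$ by (A). By saturation finitely many suffice. For the third claim, cover the compact set by finitely many translates of $\pi(K)$.

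**(D) Continuous functions lift.** *If $\mathbf u:\mathbf G\to\mathbb C$ is continuous and $K$ is a window, there is an internal $u$ on $K$ with ${}^\circ u=\mathbf u\circ\pi$.*

Uniform continuity on $\pi(K)$ and (B) give internal step functions $u_n$ within $1/n$ of $\mathbf u\circ\pi$ on $K$. Saturation gives $u$ within $2/n$ of $u_n$ for every $n$. If $|\mathbf u|=1$, we may replace $u$ by $u/|u|$. Taking $K$ large and extending by zero shows that every $\mathbf u\in C_c(\mathbf G)$ has a test function.

**(E) Haar measure.** Each window carries the finite complete Loeb measure $\lambda$ extending ${}^\circ m$ [L]. Call $S\subseteq G_f$ measurable if $S\cap K$ is measurable for every window $K$, and put $\lambda(S)=\sup_K\lambda(S\cap K)$. *Then $\mathbf m=\lambda\circ\pi^{-1}$ is a Haar measure, in its inner regular version.*

Let $S$ be the preimage of a compact set. For $V\in\mathcal Q$ choose a finite $X_V\subseteq S$ with $S\subseteq X_V+V$. Then $S=\bigcap_V(X_V+V)$. Let $c$ be the infimum of ${}^\circ m$ over the finite subintersections. By saturation $S$ contains an internal set of measure $\approx c$, so $S$ is measurable and $\lambda(S)=c$. Hence $\pi$ is Borel measurable.

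By (A), every internal superset of $S$ contains the preimage of a neighbourhood of $\pi(S)$. So compact sets are outer regular, which makes $\mathbf m$ regular on each compact set, and hence inner regular. It is clearly nonzero, invariant and finite on compact sets.

(The usual distinction between null and locally null sets does not affect liftings. By Chebyshev's inequality, a $p$-tight function is infinitesimal outside countably many windows and a set of outer Loeb measure zero.)

**(F) Norms and limits of liftings.** We use the Loeb–Anderson integration theorem [L, A]: if $h$ is internal on a window $K$, $\int_K|h|$ is finite, and $\int_Z|h|\approx0$ whenever $m(Z)\approx0$, then ${}^\circ\!\int_Kh=\int_K{}^\circ h\,d\lambda$. In particular $\int_Gu\approx\int\mathbf u\,d\mathbf m$ for test functions. For $1\le p\le\infty$, differences of $p$-liftings are $p$-liftings, and the following hold.

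- **(F1)** *If $f$ is a $p$-lifting of $\mathbf f$, then ${}^\circ\|f\|_p=\|\mathbf f\|_p$.* Apply the integration theorem to $|f|^p$ on each window and use tightness. The case $p=\infty$ is immediate.
- **(F2)** *Suppose $f_n$ is a $p$-lifting of $\mathbf f_n$, $f$ is internal, ${}^\circ\|f-f_n\|_p\to0$ and $\|\mathbf f-\mathbf f_n\|_p\to0$. Then $f$ is a $p$-lifting of $\mathbf f$.* The norm conditions pass to $f$ by the triangle inequality. On each window, the sequence ${}^\circ f_n=\mathbf f_n\circ\pi$ converges in measure (uniformly if $p=\infty$) both to ${}^\circ f$ and to $\mathbf f\circ\pi$. So these two functions agree as required.

## 5. Proof of the theorem

For a window $K$ and $0<\varepsilon\le1$, put
$$B(K,\varepsilon)=\{\gamma\in H:|\gamma-1|\le\varepsilon\text{ on }K\},\qquad B(K)=B(K,1).$$
The arc $\{z\in\mathbb T:|z-1|\le1\}=\{z\in\mathbb T:\operatorname{Re}z\ge\frac12\}$ contains no nontrivial subgroup. Applying this to the groups ${}^\circ\gamma(G_f)$ and ${}^\circ\gamma(G_0)$, and using (A), gives
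$$H_0=\bigcap_{K\in\mathcal Q}B(K),\qquad H_f=\bigcup_{K\in\mathcal Q}B(K).$$
So $(H,H_0,H_f)$ is a triplet, and every $B(K,\varepsilon)$ is one of its windows. By saturation,
$$\text{each window of }H\text{ lies between two sets of the form }B(K).\tag{i}$$

### Part 1

If $\gamma\in H_f$, each set $\{x:|\gamma(x)-1|\le\varepsilon\}$ contains a window, so $\gamma^\flat$ is continuous. The homomorphism $\gamma\mapsto\gamma^\flat$ has kernel $H_0$ by definition.

Let $\chi\in\widehat{\mathbf G}$. By (D), choose for each window $K$ an internal $g_K:K\to{}^*\mathbb T$ with ${}^\circ g_K=\chi\circ\pi$. Each $g_K$ is a $\delta$-character for every standard $\delta>0$.

Fix a window $K$ and an integer $n\ge1$. By (B), Proposition 2 applies to $K$ with a standard $k$. Take $\delta=1/(10kn)$. The resulting set $F$ is a window, because $N(k,\delta)$ is standard. Applying the proposition to $g_F$, and using $g_F\approx g_K$ on $K$, we obtain $\gamma\in H$ with
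$$|\gamma-g_K|\le1/n\quad\text{on }K.$$
These conditions on $\gamma$, for $K\in\mathcal Q$ and $n\ge1$, are internal and form a small family. Any finitely many are implied by a single one with larger $K$ and strictly larger $n$. By saturation some $\gamma$ satisfies all of them. Then ${}^\circ\gamma=\chi\circ\pi$ on $G_f$, so $\gamma\in H_f$ and $\gamma^\flat=\chi$.

It remains to compare the topologies. By (i), the images of the sets $B(K,\varepsilon)$ form a base at the identity of $H_f/H_0$. By (C), the sets $O(K,\varepsilon)=\{\chi:|\chi-1|\le\varepsilon\text{ on }\pi(K)\}$ form a base at the identity of $\widehat{\mathbf G}$. Since
$$O(K,\varepsilon/2)\subseteq B(K,\varepsilon)^\flat\subseteq O(K,\varepsilon),$$
the isomorphism is a homeomorphism.

### Part 2

Fix a window $K$. Apply Proposition 2 with $g=1$ and $\delta=1/(10k)$. It gives a window $F$ such that the internal probability measure
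$$\nu=\frac{|\widehat{1_F}|^2}{m(F)}\,\hat m$$
satisfies $\int\Delta^2\,d\nu\le\frac14$. Since $\Delta>1$ outside $B(K)$,
$$\nu(B(K))\ge\tfrac34.\tag{ii}$$
The density of $\nu$ is at most $m(F)$, so $\hat m(B(K))\ge3/(4m(F))$.

In the other direction, $|\widehat{1_K}|\ge m(K)/2$ on $B(K)$, while $\|\widehat{1_K}\|_2^2=m(K)$. So $\hat m(B(K))\le4/m(K)$.

By (i), every window of $H$ therefore has finite, noninfinitesimal $\hat m$-measure. This is (2). In particular, §4 now applies to the dual triplet as well.

### Part 3

Let $u$ be a test function for $\mathbf u\in C_c(\mathbf G)$, and let $1\le p\le2$. We first show that *$\hat u$ is $q$-tight*. Its $q$-norm is at most $\|u\|_p$, which is finite.

Given $\varepsilon>0$, the internal set $\{a:\|T_au-u\|_p\le\varepsilon\}$ contains $G_0$, so it contains $2W$ for some window $W$. Choose $n\ge1$ with $|2W|\le2^n|W|$, and a window $K$ with $nK\subseteq W$. The chain
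$$W\subseteq W+K\subseteq\dots\subseteq W+nK\ (\subseteq2W)$$
cannot more than double at each of its $n$ steps. So one of its terms $L$ satisfies $|K+L|\le2|L|$ and $K+L\subseteq2W$. Lemma 1 with $g=1$ and $\delta=0$ gives
$$\|\hat u\,1_{H\setminus B(K)}\|_q\le\|\Delta\hat u\|_q\le4\varepsilon,$$
which proves tightness.

For $\gamma\in H_f$, the product $u\bar\gamma$ is a test function for $\mathbf u\overline{\gamma^\flat}$, so $\hat u(\gamma)\approx\hat{\mathbf u}(\gamma^\flat)$. Also $|\hat u|$ is bounded by the finite number $\|u\|_1$, which takes care of sets of infinitesimal measure. Hence $\hat u$ is a $q$-lifting of $\hat{\mathbf u}$.

By (F1), $\|\hat{\mathbf u}\|_q\le\|\mathbf u\|_p$, with equality for $p=2$. So the Haar measure obtained from $\hat d$ is the Plancherel measure, and $\mathbf u\mapsto\hat{\mathbf u}$ extends continuously from $C_c(\mathbf G)$ to $L^p(\mathbf G)$. This extension is the usual Fourier transform.

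Now let $f$ be any $p$-lifting of $\mathbf f$. Choose $\mathbf u_n\in C_c(\mathbf G)$ converging to $\mathbf f$ in $L^p$, with test functions $u_n$. Then $\|\hat{\mathbf f}-\hat{\mathbf u}_n\|_q\to0$, and by (F1)
$${}^\circ\|\hat f-\hat u_n\|_q\le{}^\circ\|f-u_n\|_p=\|\mathbf f-\mathbf u_n\|_p\to0 .$$
By (F2), $\hat f$ is a $q$-lifting of $\hat{\mathbf f}$. This completes the proof of the three conjectures.

### Part 4

Clearly $\|\hat f\|_\infty\le\|f\|_1$ is finite. Given $\varepsilon>0$, choose a window $K$ with $\|f1_{G\setminus K}\|_1\le\varepsilon$ and $|\mu|(\mathbf G\setminus\pi(K))\le\varepsilon$. If $\gamma/\gamma'\in H_0$, then $\gamma\approx\gamma'$ on $K$, so $|\hat f(\gamma)-\hat f(\gamma')|\le3\varepsilon$.

Take $\mathbf u\in C_c(\mathbf G)$ with $0\le\mathbf u\le1$ and $\mathbf u=1$ on $\pi(K)$, and a test function $u$ for it. For $\gamma\in H_f$,
$$\int_G u\bar\gamma f\approx\int\mathbf u\,\overline{\gamma^\flat}\,d\mu .$$
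The left side is within $3\varepsilon$ of $\hat f(\gamma)$, and the right side is within $\varepsilon$ of $\hat\mu(\gamma^\flat)$. Since $\varepsilon$ was arbitrary, (4) follows.

### Part 5

The inclusions $G_f\subseteq H_0^\perp$ and $G_0\subseteq H_f^\perp$ hold by definition.

Let $x\in H_0^\perp$. The internal set $\{\gamma:\operatorname{Re}\gamma(x)\ge\frac12\}$ contains $H_0$, so it contains some $B(K)$. Take $F$ and $\nu$ as in (ii). By Parseval's identity,
$$\frac{|F\cap(F-x)|}{|F|}=\int\operatorname{Re}\gamma(x)\,d\nu(\gamma)\ge\frac12\cdot\frac34-\frac14>0 .$$
Hence $x\in F-F\subseteq G_f$.

Now let $x\in H_f^\perp$, so that $x\in H_0^\perp=G_f$. For every test function $u$, the $2$-tightness of $\hat u$ gives
$$\|T_xu-u\|_2^2=\int_H|\gamma(x)-1|^2|\hat u(\gamma)|^2\approx0 .$$
By (F1), every $\mathbf u\in C_c(\mathbf G)$ is invariant under translation by $\pi x$. So $\pi x=0$, that is, $x\in G_0$. ∎

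## 6. Two by-products

**Explicit stability.** Zlatoš shows that Conjecture 1 is equivalent to a stability statement for approximate characters of finite abelian groups [Z, Theorem 2.4.2], and notes that his proof gives no bounds. Proposition 2 gives the following explicit form.

> Let $0<\varepsilon\le1$, let $K$ be a subset of a finite abelian group with $0\in K$, and suppose $k$ translates of $K$ cover $2K$. Put $\delta=\varepsilon/(5k)$ and
> $$M=2N(k,\delta)=O\big(k^3\varepsilon^{-2}\log(2k/\varepsilon)\big).$$
> Then every $\delta$-character on $MK$ is within $\varepsilon$, on $K$, of a character of the whole group.

In the notation of that theorem, with $[A:B]$ the covering index, take $K=A_0$. From $A_0\subseteq A_1+Y$ and $2A_1\subseteq A_0$ we get $2A_0\subseteq A_0+2Y$, so we may take $k\le q_1^2$. The rest of the chain $(A_j)$ and the continuity hypothesis on $g$ are not needed.

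**Duality as a consequence.** By (2) and (5), we may apply (1) to the triplet $(H,H_0,H_f)$, whose dual is $(G,G_0,G_f)$. This shows that the evaluation map from $\mathbf G$ to its second dual is a topological isomorphism. So Pontryagin–van Kampen duality for $\mathbf G$, an input to the earlier proof, is a corollary of this one.

## References

[A] R. M. Anderson, A non-standard representation for Brownian motion and Itô integration, *Israel J. Math.* 25 (1976), 15–46.

[CHP] G. Conant, E. Hrushovski and A. Pillay, Compactifications of pseudofinite and pseudo-amenable groups, arXiv:2308.08440.

[G1] E. I. Gordon, Nonstandard analysis and locally compact abelian groups, *Acta Appl. Math.* 25 (1991), 221–239.

[G2] E. I. Gordon, *Nonstandard Methods in Commutative Harmonic Analysis*, Amer. Math. Soc., 1997.

[GR] B. Green and I. Z. Ruzsa, Freiman's theorem in an arbitrary abelian group, *J. London Math. Soc.* 75 (2007), 163–175.

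[K] D. Kazhdan, On $\varepsilon$-representations, *Israel J. Math.* 43 (1982), 315–323.

[L] P. A. Loeb, Conversion from nonstandard to standard measure spaces and applications in probability theory, *Trans. Amer. Math. Soc.* 211 (1975), 113–122.

[P] R. L. Pego, Compactness in $L^2$ and the Fourier transform, *Proc. Amer. Math. Soc.* 95 (1985), 252–254.

[R] W. Rudin, *Fourier Analysis on Groups*, Interscience, 1962.

[S] T. Sanders, Approximate (Abelian) groups, arXiv:1212.0456.

[TV] T. Tao and V. Vu, *Additive Combinatorics*, Cambridge Univ. Press, 2006.

[Z] P. Zlatoš, Gordon's Conjectures: Pontryagin–van Kampen duality and the Fourier transform in hyperfinite setting, arXiv:1409.6128. Our numbering refers to this version. See also his two papers "Gordon's Conjectures 1 and 2: Pontryagin–van Kampen duality in the hyperfinite setting" and "Gordon's Conjecture 3: Fourier transforms in the hyperfinite setting", *J. Log. Anal.* 13 (2021).
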